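\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,geometry,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bg}{\mathbf{g}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\SG}{SG}

\begin{document}

\title[Hermitian Structure in Odd Degree]{On the Hermitian Structure of the Square Root of the Inverse Different in Tame Extensions of Odd Degree}
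\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group of odd order. If $L/\Q$ is a tame Galois extension with group $G$, then the trace form makes the square root of the inverse different of $L$ into a positive definite unimodular $G$-lattice. For every such $G$, we determine which lattices arise, up to $G$-isometry. They are exactly the lattices in the special genus of $\Z G$, and each arises from infinitely many fields.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:1}

Let $G$ be a finite group of odd order and $\Omega$ the absolute Galois group of $\Q$. A homomorphism $h:\Omega\to G$ defines a $G$-Galois $\Q$-algebra, whose inverse different has a square root $A_h$. With the trace form, $A_h$ is a positive definite unimodular $G$-lattice. We write $\mathcal{A}^t_u(\Z G)$ for the set of $G$-isometry classes of the $A_h$ with $h$ tame.

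Erez \cite{E} proved that $A_h$ is free over $\Z G$ when $h$ is tame. For $G$ abelian, Erez and Morales \cite{EM} proved that $A_h$ is even $G$-isometric to $\Z G$ with its standard form. For general $G$, Erez and Taylor \cite{ET} determined the stable hermitian class of $A_h$. Definite lattices do not satisfy cancellation, however, so this leaves the isometry class open; see \cite{V} for computations with non-abelian weakly ramified examples. Over other base fields, Tsang \cite{T1,T2} adapted the method of McCulloh \cite{M} to describe the realizable module classes and isometry classes for abelian $G$. The work of Agboola and McCulloh \cite{AM} on non-abelian groups concerns stable module classes of rings of integers.

In each of these descriptions, the classes lie in an abelian class group. For non-abelian $G$, isometry classes are double cosets in the ad\`elic points of a non-commutative group that is compact at infinity. They carry no natural group structure, and strong approximation does not reduce them to determinants.

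In this paper, we determine $\mathcal{A}^t_u(\Z G)$ for all $G$ of odd order. Let $x\mapsto x^*$ be the involution on $\Q G$ inverting the elements of $G$. Let $SU_G$ be the algebraic group of elements of reduced norm one with $xx^*=1$, and let $\A$ be the ring of finite ad\`eles. The \emph{special genus} $\SG(\Z G)$ is the finite set of $G$-isometry classes of the lattices
\[
\Z G\cdot z:=\Q G\cap\prod_v\Z_vG\cdot z_v\qquad\text{for }z\in SU_G(\A).
\]
In Section~\ref{s:10}, we prove that:

\begin{thm}\label{main}
Let $G$ be any finite group of odd order.
\begin{enumerate}[(a)]
\item We have $\mathcal{A}^t_u(\Z G)=\SG(\Z G)$.
\item Given a class in $\SG(\Z G)$ and a finite set $T$ of primes, there is a tame Galois field extension $L/\Q$ with group $G$ which realizes this class and in which every prime of $T$ splits completely.
\end{enumerate}
\end{thm}

For $G\neq1$, enlarging $T$ gives infinitely many such fields. Taking the class of $\Z G$, we obtain:

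\begin{cor}
Every group $G\ne1$ of odd order is the Galois group of infinitely many tame extensions of $\Q$ whose square root of the inverse different has a self-dual normal basis over $\Z$.
\end{cor}

The inclusion $\mathcal{A}^t_u(\Z G)\subset\SG(\Z G)$ follows from known results, and the new assertion is (b). We build $L$ along the derived series of $G$. Twisting a layer at a prime $q$ replaces the lattice by one which differs from it only at $q$. Theorem~\ref{equi} shows that independent changes at many primes of comparable size equidistribute in the special genus, unless almost all of them respect a rational tensor of small height. To exclude such a tensor, we ramify each layer at many primes of one size, which account for almost all of its new ramification, and we apply the product formula.

Several ingredients are borrowed. The twisting is a form of McCulloh's Stickelberger transpose \cite{M}, as modified in \cite{T1}, and the use of pairs of auxiliary primes is due to Neukirch \cite{Ne}. The proof of Theorem~\ref{equi} combines the method of Bourgain and Gamburd \cite{BG} with an entropy decrement argument in the spirit of Tao \cite{Ta2}. Rigidity under many primes goes back to Lindenstrauss \cite{L}, and Ellenberg and Venkatesh \cite{EV} used equidistribution to reach every class in a spinor genus.

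The paper is arranged as follows. Sections~\ref{s:2} and~\ref{s:3} treat resolvends and the cocharacters from which they are built. Sections~\ref{s:4} and~\ref{s:5} prove the equidistribution theorem. Sections~\ref{s:6} to~\ref{s:8} contain the constructions of extensions, and Section~\ref{s:9} verifies the hypothesis of the equidistribution theorem for them.

\medskip
\noindent\textbf{Notation and Conventions.} We assume that $m:=|G|>1$ and put $\zeta:=e^{2\pi i/m}\in\Q^c\subset\mathbb{C}$. The letters $v,q,\ell,Q$ denote finite primes. For each $v$ we choose an embedding $\Q^c\to\Q_v^c$. It gives an absolute value $|\cdot|_v$, a decomposition group $\Omega_v$, and a restriction $h_v$ of any $h$. We write $\nr$ for the reduced norm and $\E$ for expectation. Units of an algebra act on its tensor powers by conjugation, written $x\cdot w$.

For $M$ of odd order, $U_M$ is the algebraic group of elements $x$ of the group algebra with augmentation one and $xx^*=1$. No non-trivial irreducible character of $M$ is real. Hence, over $\Q(\zeta)$, we have
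\[
U_M\simeq\prod_{\{\chi,\bar\chi\}}GL_{\chi(1)}\qquad\text{and}\qquad SU_M\simeq\prod_{\{\chi,\bar\chi\}}SL_{\chi(1)},
\]
where $\chi\neq1$ and every $\chi(1)$ is odd. We use the following standard facts on the unitary group $U$ of a semisimple $\Q$-algebra with a positive involution of the second kind (see \cite{PR}). The group $U(\mathbb{R})$ and the space $U(\A)/U(\Q)$ are compact. The reduced norm from $U$ to the torus $U/SU$ is surjective on rational points, and on $\Z_v$-points at primes of good reduction.

\section{Resolvends and Unitary Groups}\label{s:2}

Let $h:\Omega\to G$ be a homomorphism. The resolvend map (see \cite[Section 1]{M}) identifies the associated Galois algebra with the left $\Q G$-module
\[
V_h:=\{x\in\Q^cG\mid\sigma(x)=xh(\sigma)\text{ for all }\sigma\in\Omega\}.
\]
The trace form becomes the bilinear form $\langle\ ,\ \rangle$ for which $G$ is orthonormal. The \emph{twist by $h$} of a $G$-stable subalgebra or subgroup is its form with the Galois action $y\mapsto h(\sigma)\sigma(y)h(\sigma)^{-1}$. The twist of $\Q G$ acts on $V_h$ from the right.

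\begin{definition}
A \emph{global generator} is an element of $V_h\cap U_G(\Q^c)$. One always exists, by \cite{BL}. A \emph{local generator at $v$} is an element $r_v\in U_G(\Q_v^c)$ with $\Z_v\otimes A_h=\Z_vG\cdot r_v$.

For $g\in G$ and $|a|<m/2$, let $e_{g,a}\in\Q(\zeta)\langle g\rangle$ be the projector onto the $\zeta^a$-eigenspace of $g$. The \emph{Stickelberger cocharacter} of $g$ is
\[
\mu_g:\mathbb{G}_m\longrightarrow U_G;\qquad\mu_g(x):=\sum_{|a|<m/2}x^ae_{g,a}.
\]
\end{definition}

Note that $\mu_g(\zeta)=g$ and $\mu_{g^{-1}}=\mu_g^{-1}$. The Galois conjugates of $\mu_g$ are the $\mu_{g^a}$ with $(a,m)=1$. Suppose that $q\equiv1\pmod m$ and that $\rho^m$ is a uniformizer of $\Q_q$. We say that $h_q$ has \emph{type $(\rho,g)$} if $h_q(\sigma)=g^a$ whenever $\sigma(\rho)=\zeta^a\rho$.

\begin{lem}\label{local}
If $v\nmid 2m$ and $h_v$ is unramified, then there is a local generator in $U_G(\Z_v^{nr})$. If $h_q$ has type $(\rho,g)$, then $\mu_g(\rho)$ is a local generator.
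\end{lem}
\begin{proof}
A unitary element of $\Z_v\otimes A_h$ generates a self-dual sublattice, and hence the whole lattice. The first claim then follows from Lang's theorem. For the second (cf. \cite{T1}), we have $\sigma(\mu_g(\rho))=\mu_g(\rho)h_q(\sigma)$. The coefficients of $\mu_g(\rho)$ have $q$-adic valuation at least $(1-|g|)/(2|g|)$, which is that of the square root of the inverse different.
\end{proof}

\begin{prop}\label{easy}
We have $\mathcal{A}^t_u(\Z G)\subset\SG(\Z G)$.
\end{prop}
\begin{proof}
Since $SU_M\subset SU_G$ for $M\le G$, we may assume that $h$ is surjective. Let $r$ be a global generator and let $\psi_2$ be the second Adams operation. Let $d$ be the central element of $\Q^cG$ whose $\chi$-component is the modified Galois Gauss sum of $\psi_2\chi-\chi$. Then $dd^*=1$, because $\psi_2$ preserves tame conductors in odd degree. We use the following known result: $d/\nr(r)$ is rational, and every $\Z_v\otimes A_h$ has a free generator $a_v$ with $\nr(a_v)=d$. This is the vanishing of the element $\mathfrak{a}_{L/\Q}$ for tame extensions \cite[Theorem 5.2 and Corollary 8.4]{BBH}, which refines \cite{E,ET}.

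We change $r$ so that $\nr(r)=d$. Since $A_h$ is self-dual, $b:=a_va_v^*$ is a unit of $\Z_vG$, with $b=b^*$ and $\nr(b)=1$. It suffices to write $b=ww^*$ with $w$ a unit of reduced norm one, for then we may take $z_v:=w^{-1}a_vr^{-1}$.

For $v\nmid m$, this is Lang's theorem. For $v\mid m$, Lang's theorem gives a solution of determinant one modulo the radical $J$. Indeed, $b$ has determinant one on every simple module because the decomposition map is surjective, and only the trivial absolutely simple module is self-dual. Lifting this solution to a product of commutators, we reduce to $b\in1+J$. This is a pro-$v$ group with $v$ odd, and we take $w=b^{1/2}$.
\end{proof}

\section{The Group Generated by Stickelberger Cocharacters}\label{s:3}

The $\mu_g$ satisfy linear relations, such as $\mu_g\mu_{g^2}\mu_{g^4}=1$ for $g$ of order $7$, so they need not generate $U_G$. We show that only part of the centre can be missing.

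\begin{prop}\label{lie}
For $M\le G$, the algebraic group $H_M$ generated by the images of the $\mu_g$ with $g\in M$ contains $M$ and $SU_M$.
\end{prop}
\begin{proof}
The group $H_M$ is connected and contains each $g=\mu_g(\zeta)$. Let $\mathfrak{h}\subset\mathfrak{u}$ be the complex Lie algebras of $H_M\subset U_M$. The space $\mathfrak{u}$ is spanned by the $g-g^{-1}$. It is stable under the commuting linear maps $\psi_k:g\mapsto g^k$, and $\psi_{-1}=-1$ on it. By the Fourier series of $x$ on $(-\frac12,\frac12)$, the derivative of $\mu_g$ is
\[
\frac{m}{2\pi i}(1-\psi_2)\sum_{k\ge1}\frac{\psi_k}{k}\,(g-g^{-1}).
\]
The eigenvalues of $\sum\psi_k/k$ are values $L(1,\xi)\ne0$, for odd Dirichlet characters $\xi$. So $\mathfrak{h}\supset(1-\psi_2)\mathfrak{u}$. Since $\psi_2$ is unitary, it fixes $\mathfrak{h}^\perp$ pointwise.

Let $\Pi$ be the average of the powers of $\psi_2$. Let $\mathfrak{u}_\chi\simeq\mathfrak{gl}_n$ be the factor belonging to $\{\chi,\bar\chi\}$. We claim that the compression of $\Pi$ to $\mathfrak{u}_\chi$ has trace at most $\frac7{16}n^2$.

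Let $e^{i\vartheta}$ be a random eigenvalue of a random $g\in M$ in the representation $\chi$, and let $d$ be its order. The compression of $\psi_k$ has trace
\[
n\,\E\operatorname{Re}(\chi(g^{k-1})-\chi(g^{k+1}))=n^2\,\E(2\sin k\vartheta\sin\vartheta).
\]
The law of $\vartheta$ is invariant under multiplication by integers prime to $m$. The trace in the claim is therefore $n^2\E\phi(d)$, where $t$ is the order of $2$ modulo $d$ and
\[
\phi(d):=\frac2{\varphi(d)}\sum_{a\in(\Z/d\Z)^\times}\Big(\frac1t\sum_{k=0}^{t-1}\sin\frac{2\pi 2^ka}{d}\Big)^2\le\frac d{t\varphi(d)}.
\]
The inequality comes from extending the sum to all $a$. Let $c(d)$ be the mean of the primitive $d$-th roots of unity. Then $\E c(d)=0$, so it suffices to show that $\phi(d)-c(d)/4\le7/16$.

If $t\le4$, then $d\in\{1,3,5,7,15\}$. We have $\phi(d)=0$ for $d\le5$, and the bounds for $d=7$ and $d=15$ are $\frac7{18}+\frac1{24}$ and $\frac{15}{32}-\frac1{32}$. If $t\ge5$, then $|c(d)|\le1/t$, and it suffices that $d/\varphi(d)\le\frac7{16}t-\frac14$. If $d$ has at most two prime factors, then $d/\varphi(d)\le15/8$. If it has $u\ge3$ prime factors, then $d/\varphi(d)\le(u+2)/2$, and $t\ge2u+1$ because $2^t>d>4^u$. This proves the claim.

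Suppose that $H_M\not\supset SU_M$. By Goursat's lemma, $\mathfrak{h}$ has proper image in one factor $\mathfrak{sl}_n$, or its image in two such factors is a graph. Here $n\ge3$ is odd. In the first case the image is irreducible, because $H_M\supset M$. So it has dimension at most $n(n-1)/2$, by \cite{D}, and $\mathfrak{h}^\perp$ meets $\mathfrak{u}_\chi$ in dimension at least $(n^2+n-2)/2>\frac7{16}n^2$. In the second case, $\mathfrak{h}^\perp$ meets the sum of the two factors in dimension at least $n^2-1>\frac78n^2$. Since the orthogonal projector $\Pi$ fixes $\mathfrak{h}^\perp$, both cases contradict the claim.
\end{proof}

\section{Expansion and Entropy}\label{s:4}

In this section, let $\Gamma:=\prod_aPGL_{n_a}(\Z/\ell^s\Z)$ with all $n_a\ge3$, and let $\Gamma^+$ be the image of $\prod_aSL_{n_a}(\Z/\ell^s\Z)$. Constants may depend on $s$, on the $n_a$, and on $\delta>0$, and $\ell$ is large. A probability measure on $\Gamma$ is \emph{$\delta$-diffuse} if every coset of every proper subgroup of $\Gamma^+$ has mass at most $\ell^{-\delta}$.

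\begin{lem}\label{gap}
Convolution with a $\delta$-diffuse measure $\nu$ on $\Gamma^+$ has $L^2$-norm at most $\ell^{-\delta'}$ on functions of mean zero, for a constant $\delta'>0$.
\end{lem}
\begin{proof}
Let $A\ni1$ be a symmetric set, a translate of which has mass at least $\ell^{-\delta/2}$ for some $\delta$-diffuse measure. We first show that $A^{C}=\Gamma^+$ for a constant $C$.

The set $A$ generates $\Gamma^+$, and its image in each $PSL_{n_a}(\F_\ell)$ has at least $\ell^{\delta/2}$ elements. The product theorem \cite{BGT,PS} states that a generating set $B$ of this simple group has $|B^3|\ge|B|^{1+c}$, unless $B^3$ is the whole group. So a bounded power of $A$ maps onto each simple quotient.

Now let $\Gamma_1/\Gamma_2$ be a chief factor, and suppose that $A^{c_1}$ maps onto $\Gamma^+/\Gamma_1$. By Schreier's lemma, $A^{2c_1+1}$ contains an element $x\in\Gamma_1\setminus\Gamma_2$. The action on $\Gamma_1/\Gamma_2$ factors through one simple quotient, so a bounded power of $A$ contains all conjugates of $x$ modulo $\Gamma_2$. Boundedly many of these and their inverses suffice to write any element of $\Gamma_1/\Gamma_2$. For $PSL_n(\F_\ell)$, this is the product theorem. For $\mathfrak{sl}_n(\F_\ell)$, commutators with upper unipotent matrices produce a root vector, the diagonal torus gives all of its multiples, and its conjugates span. A chief series has bounded length, so $A^C=\Gamma^+$.

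Let $\nu_0$ be the convolution of $\nu$ with its reflection, and put $\nu_{j+1}:=\nu_j*\nu_j$. These measures are $\delta$-diffuse. For fixed $\epsilon>0$, there is a bounded $j$ with $\|\nu_{j+1}\|_2\ge\ell^{-\epsilon}\|\nu_j\|_2$. The weighted Balog--Szemer\'edi--Gowers lemma \cite[Section 1.4]{Ta1} gives an $\ell^{O(\epsilon)}$-approximate subgroup $A$ with $|A|\le\ell^{O(\epsilon)}\|\nu_j\|_2^{-2}$, a translate of which has $\nu_j$-mass at least $\ell^{-O(\epsilon)}$. For small $\epsilon$, the above gives $|\Gamma^+|\,\|\nu_j\|_2^2\le\ell^{1/2}$. Every non-trivial representation of $\Gamma^+$ has dimension at least $(\ell-1)/2$, so the lemma follows from Plancherel's formula.
\end{proof}

\begin{definition}
Let $I$ be a set with at most $s$ elements, and let $\Gamma$ act on $I\times\Gamma$ through the second factor. Let $Z$ be a random element of $I\times\Gamma$, with law $p$, and let $\bar p$ be the $\Gamma^+$-average of $p$. The \emph{deficiency} of $Z$ is the relative entropy
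\[
\df(Z):=\E\log(p(Z)/\bar p(Z))\in[0,\log|\Gamma^+|].
\]
We write $\df(Z\mid y)$ for the expected deficiency conditional on a random variable $y$. By convexity, further conditioning cannot decrease it.
\end{definition}

\begin{lem}\label{entropy}
There are constants $\theta>1/2$ and $c>0$ with the following property. If $\gamma\in\Gamma$ is random with a $\delta$-diffuse law, and not necessarily independent of $Z$, then
\[
\theta\big(\df(Z)+\df(Z\gamma^{-1})\big)\le\df(Z\mid\gamma)+\ell^{-c}.
\]
\end{lem}
\begin{proof}
Let $f$ and $f'$ be the functions $p/\bar p$ of $Z$ and $Z\gamma^{-1}$, set equal to $1$ on orbits of mass zero. Let $O$ and $O'$ be the $\Gamma^+$-orbits of these two variables. Apply Gibbs' variational inequality conditionally on $(\gamma,O)$, and then Jensen's inequality. This bounds the left side by
\[
\df(Z\mid\gamma)+\log\E\Big(\frac1{|O|}\sum_{u\in O}f(u)^\theta f'(u\gamma^{-1})^\theta\Big).
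\]
For $1/2<\theta<1$, the functions $f^\theta$ and $f'^\theta$ have mean at most $1$ and mean square at most $|\Gamma^+|^{2\theta-1}$ on each orbit. The pair $(O,O')$ takes boundedly many values. Conditional on a value of probability at least $\ell^{-\delta/2}$, the law of $\gamma$ is $\delta/2$-diffuse and lies in one coset of $\Gamma^+$. By Lemma~\ref{gap}, the expectation above is at most $1+O(\ell^{-\delta'}+\ell^{-\delta/2})|\Gamma^+|^{2\theta-1}$. It remains to take $\theta$ close to $1/2$.
\end{proof}

\begin{lem}\label{nori}
There is an integer $e$, depending only on the $n_a$, with the following property. Let $J\le\Gamma^+$. Suppose that every polynomial of degree at most $e$ in the entries of the adjoint representation modulo $\ell$ which vanishes on $J$ also vanishes on $\Gamma^+$. Then $J=\Gamma^+$.
\end{lem}
\begin{proof}
The kernel of reduction modulo $\ell$ lies in the Frattini subgroup, so we may take $s=1$. The span $\mathfrak{j}$ of the logarithms of the unipotent elements of $J$ is $J$-stable, and hence $\Gamma^+$-stable. So it is a sum of some of the $\mathfrak{sl}_{n_a}(\F_\ell)$. If a factor is missing, then the image of $J$ in that factor has order prime to $\ell$. By Jordan's theorem, this image satisfies $x^ey^e=y^ex^e$ for a bounded $e$. Applying the hypothesis in each variable gives the same law on $PSL_{n_a}(\F_\ell)$, which is false. So $\mathfrak{j}$ is the whole Lie algebra, and then $J=\Gamma^+$ by Nori \cite[Theorems A and B]{No}.
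\end{proof}

\section{Equidistribution in a Special Genus}\label{s:5}

Let $\cB$ be a semisimple $\Q$-algebra with a positive involution of the second kind, whose simple factors have odd degree. Let $U$ be its unitary group and $\cO$ an order stable under the involution. Fix integers $f\ge3$ and $s\ge1$, and put
\[
K:=U(\A)\cap(1+f\widehat\cO),\qquad X:=U(\A)/U(\Q).
\]
Let $X_0$ be the image of $K\,SU(\A)$ in $X$. Let $t:=2e$, with $e$ as in Lemma~\ref{nori} for the non-abelian factors of $U$ over $\Q^c$. On $\cB^{\otimes t}$, let $\|\cdot\|$ be an invariant Euclidean norm, and let $|\cdot|_v$ be the norm with unit ball $\cO_v^{\otimes t}$.

Let $P\subset[Y,2Y]$ be a set of at least $Y^{1/2}$ primes which split completely in the centre of $\cB$. For each $q\in P$, suppose we are given a family of at most $s$ elements
\[
a_q(\omega_q)\in U(\Q_q)\cap q^{-s}\cO_q,\qquad\omega_q\in I_q.
\]
For $\omega\in\prod I_q$ and $0\ne w\in\cB^{\otimes t}$, put
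\[
x_\omega:=\prod_{q\in P}a_q(\omega_q),\qquad\hgt_\omega(w):=\log\|w\|+\sum_v\log|x_\omega\cdot w|_v.
\]
We call $w$ \emph{sensitive at $q$} if $|a_q(\omega_q)\cdot w|_q$ is not constant on $I_q$.

\begin{thm}\label{equi}
Suppose that every $x_\omega$ lies in $X_0$, and that:
\begin{enumerate}
\item[(H)] If $w$ is not fixed by $SU$ and $\hgt_\omega(w)\le Y^{1/10}$ for some $\omega$, then $w$ is sensitive at no fewer than $|P|/\log Y$ primes.
\end{enumerate}
Then, for $\omega$ uniformly random, the law of $x_\omega$ in the finite set $K\backslash X_0$ differs from the normalized Haar measure by $o(1)$ as $Y\to\infty$. The error depends only on $\cO$ with its involution, on $f$, and on $s$.
\end{thm}

\begin{proof}
We may assume that $SU\ne1$.

\emph{Step 1: coordinates.} The group $K$ acts freely on $X$, since its stabilizers are finite and $f\ge3$. Choose representatives $\xi_\kappa$ of its orbits with trivial components at all large primes. We may then write uniquely
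\[
x_\omega=k_\omega\xi_{\kappa(\omega)}\gamma_\omega,\qquad k_\omega\in K,\quad\gamma_\omega\in U(\Q).
\]
For $\ell\in P$, we have $K_\ell\simeq\prod GL_n(\Z_\ell)$. Let $\Gamma_\ell:=\prod PGL_n(\Z/\ell^{4s}\Z)$, and let $Z_\ell(\omega)\in I_\ell\times\Gamma_\ell$ consist of $\omega_\ell$ and the image of $k_\omega$. For a tuple $A$ of primes in $P$, put
\[
y_A(\omega):=\big(A,\kappa(\omega),(Z_q(\omega))_{q\in A}\big).
\]

Let $a=Y^{o(1)}$ and $b:=(a+1)\lceil\log^3Y\rceil$. Draw distinct primes from $P$ at random, forming an $a$-tuple $A$, a $b$-tuple $B$, and one more prime $\ell$. Obtain $\omega'$ from $\omega$ by resampling the coordinates in $B$. Put
\[
\gamma:=\gamma_{\omega'}\gamma_\omega^{-1},\qquad y:=y_A(\omega),\qquad y':=y_A(\omega').
\]
Then $x_{\omega'}x_\omega^{-1}k_\omega\xi_{\kappa(\omega)}=k_{\omega'}\xi_{\kappa(\omega')}\gamma$. This identity has three consequences.
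\begin{enumerate}[(i)]
\item The denominator of $\gamma$ is $Y^{O(b)}$.
\item We have $Z_q(\omega')=Z_q(\omega)\gamma^{-1}$ for $q\in P\setminus B$.
\item The pair $(\gamma,y')$ is a function of $y_{A\cup B}(\omega)$ and $(\omega'_q)_{q\in B}$.
\end{enumerate}
For (iii), note that conjugation by $a_q(\omega'_q)a_q(\omega_q)^{-1}$ carries the kernel of $K_q\to\Gamma_q$ into $K_q$.

\emph{Step 2: $\gamma$ avoids cosets of stabilizers.} Let $w\in\cO^{\otimes t}$ be non-invariant with $\|w\|\le Y^{O(b)}$, and let $w'$ be arbitrary. Fix $\omega$ and $A$. The tensor $u:=\gamma_\omega^{-1}\cdot w$ has $\hgt_\omega(u)=O(b\log Y)$, so (H) applies to it. If $\gamma\cdot w=w'$, then $|a_q(\omega'_q)\cdot u|_q=|w'|_q$ for all $q\in P$. Each successive prime of $B$ violates this with conditional probability at least $1/(2s\log Y)$. Hence
\[
\Pr(\gamma\cdot w=w')\le\exp(-(a+1)\log^2Y/(2s)).
\]
The pair $(y,y')$ takes $Y^{O(a+1)}$ values. Outside an event of probability $1/Y$, it therefore takes a value of probability at least $Y^{-O(a+1)}$. Fix such a value, and let $\nu$ be the conditional law of $\gamma$. For all $w,w'$ as above, we get
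\begin{equation}\label{escape}
\nu\{\gamma\mid\gamma\cdot w=w'\}\le1/Y.
\end{equation}

\emph{Step 3: $\nu$ is diffuse modulo most primes.} Let $W$ be the complement of the invariants in $\cB^{\otimes t}$, and let $d:=\dim W$. Draw $\gamma_0,\dots,\gamma_d$ independently from $\nu$, and let $J$ be generated by the $\gamma_0^{-1}\gamma_j$. If the first few generators have a common non-zero fixed vector in $W$, then they have an integral one of norm $Y^{O(b)}$. By (\ref{escape}), the next generator moves it with probability at least $1-1/Y$. So $W^J=0$ with probability at least $1-d/Y$.

Suppose that $W^J=0$. Since $\End(\cB^{\otimes e})\simeq\cB^{\otimes t}$, the groups $J$ and $U(\Q)$ have the same commutant on $\cB^{\otimes e}$. Both preserve a definite form, so they span the same subalgebra $\mathcal{E}$. Words of bounded length in the generators already span $\mathcal{E}$. A non-zero maximal minor of their coordinates has numerator and denominator $Y^{O(b)}$. Hence, for all but $O(b)$ primes $\ell\in P$, these words span the lattice of all integral elements of $\mathcal{E}\otimes\Q_\ell$, which contains the image of $K_\ell$. For such $\ell$, Lemma~\ref{nori} shows that $J$ does not reduce into a proper subgroup of $\Gamma_\ell^+$.

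Let $\epsilon_\ell$ be the largest $\nu$-probability that $\gamma$ is $\ell$-integral and reduces into a given coset of a proper subgroup of $\Gamma_\ell^+$. We have shown that the mean of $\epsilon_\ell^{d+1}$ over $P$ is at most $d/Y+O(b/|P|)\le Y^{-1/3}$. Conditioning further on $\ell$ amounts to requiring $\ell\notin B$, and this at most doubles $\epsilon_\ell$, except for at most $2b$ primes. Also, given $(y,y')$, each value of $\ell$ has probability at most $2/|P|$. So there is a constant $\delta>0$ such that, outside an event of probability $O(Y^{-1/6})$, the law of $\gamma$ given $(y,y',\ell)$ is $\delta$-diffuse on $\Gamma_\ell$.

\emph{Step 4: the deficiency is small.} Put $\Delta(a):=\df(Z_\ell(\omega)\mid y,\ell)$. Apply Lemma~\ref{entropy} conditionally on $(y,y',\ell)$, using (ii), and take expectations. Both $\omega$ and $\omega'$ are uniform, so each deficiency on the left is at least $\Delta(a)$. By (iii), and because the resampled coordinates are independent of $\omega$, the deficiency on the right is at most $\Delta(a+b)$. Thus, for a constant $c>0$,
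\[
2\theta\Delta(a)\le\Delta(a+b)+Y^{-c}.
\]
We iterate this $\lceil(\log\log Y)^2\rceil$ times from $a=0$, which keeps $a=Y^{o(1)}$. Since $2\theta>1$ and $\Delta=O(\log Y)$, we obtain $\Delta(0)\le(\log Y)^{-3}$.

\emph{Step 5: conclusion.} We must show that $\E\Phi(x_\omega)=o(1)$ for each $K$-invariant function $\Phi$ on $X$ orthogonal to the $SU(\A)$-invariant functions. By linearity, we may assume that $\Phi$ is orthogonal to the functions invariant under $SU_1(\A)$, where $SU_1$ belongs to one non-commutative simple factor $\cB_1$.

Apply (H) to $\gamma_\omega^{-1}\cdot(w_0\otimes1\otimes\cdots\otimes1)$, for one $\omega$ and a fixed non-central $w_0\in\cB_1$. By Step 4, this tensor is sensitive at some $\ell$ with $\df(Z_\ell\mid\kappa)\le1/\log Y$. Fix such an $\ell$ and any member $\alpha$ of the family at $\ell$. By sensitivity, there are another member $\alpha'$ and a factor $SL_n(\Q_\ell)$ of $SU_1(\Q_\ell)$ in which the groups $\alpha^{-1}SL_n(\Z_\ell)\alpha$ and $\alpha'^{-1}SL_n(\Z_\ell)\alpha'$ differ. Let $\Pi$ and $\Pi'$ denote averaging over these two groups.

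Let $x$ be $x_\omega$ with its factor at $\ell$ removed, so that $x$ is independent of $\omega_\ell$. Put $\Psi(x):=\Phi(\alpha x)$. By Pinsker's inequality, for each value of $\omega_\ell$, the law of $(\kappa,Z_\ell)$ is $\Gamma_\ell^+$-invariant up to $o(1)$ in total variation. Using this first for $\alpha'$ and then for $\alpha$, we get
\[
\E\Psi(x)=\E(\Pi'\Psi)(x)+o(1)=\E(\Pi\Pi'\Psi)(x)+o(1).
\]
By strong approximation, $\Psi$ is orthogonal to the $SL_n(\Q_\ell)$-invariant functions. For $n\ge3$, in a unitary representation without invariant vectors, the matrix coefficients of $SL_n(\Z_\ell)$-fixed unit vectors are $O(\ell^{-1/2})$ outside $SL_n(\Z_\ell)$; see \cite[Theorem 1.1]{O}. The intersection of our two groups has index at least $\ell$ in each. It follows that $\|\Pi\Pi'\Psi\|_2=o(1)$.

Finally, the two corresponding conjugates of $GL_n(\Z_\ell)$ share a maximal compact split torus, which contains elements of every unit determinant. So $\Pi\Pi'\Psi$ is invariant under $\alpha^{-1}K\alpha$, and its supremum is bounded by a constant times its $L^2$-norm. Hence $\E\Phi(\alpha x)=o(1)$ for every $\alpha$, as desired.
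\end{proof}

\section{Twisting of Marked Homomorphisms}\label{s:6}

From now on, we fix $z\in SU_G(\A)$ and a multiple $f$ of $2m$ divisible by the primes in $T$. Let $S_0$ be the set of prime divisors of $f$. Let $G=M_0\supset\cdots\supset M_l=1$ be the derived series. Writing $e_M$ for the average of the elements of $M$, put $e_0:=e_G$ and $e_i:=e_{M_i}-e_{M_{i-1}}$. Then $e_i\Q G$ is a factor of $\Q[G/M_i]$. For $i\geq1$, put
\[
K^{(i)}:=(e_iU_G)(\A)\cap(e_i+fe_i\widehat\Z G).
\]
Let $R$ be the ray class field of $\Q(\zeta)$ modulo a large power of $f$, to be specified in Proposition~\ref{det}. A prime outside $S_0$ is \emph{principal} if it splits completely in $R$.

\begin{definition}
A \emph{marked homomorphism of level $i$} is a homomorphism $h:\Omega\to G/M_i$, unramified outside a given finite set $S\supset S_0$, with the following data.
\begin{enumerate}[(i)]
\item For $v\in S_0$, we have $h_v=1$, and a \emph{frame} $r_v\in G/M_i$ is given.
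\item For $q\in S\setminus S_0$, a root $\rho_q$ and a \emph{label} $g_q\in G$ are given, and $h_q$ has type $(\rho_q,g_qM_i)$.
\item The set $S\setminus S_0$ is partitioned into \emph{single} primes, which are principal, and \emph{pairs}. The primes of a pair have conjugate labels and mutually inverse Frobenius elements in $\Gal(R/\Q(\zeta))$.
\end{enumerate}
For $v\notin S_0$, let $r_v$ be the local generator of Lemma~\ref{local}. We say that $h$ \emph{satisfies} $(C_i)$ if
\[
(e_ir_v)_v\in K^{(i)}zr\qquad\text{for some global generator }r.
\]
A marked homomorphism of level at least $i$ \emph{refines} $h$ if it agrees modulo $M_i$ with $h$ and its data, and its additional marked primes have labels in $M_i$.
\end{definition}

Refinements inherit $(C_i)$. This condition does not depend on the embeddings at unmarked primes, so we may choose the embedding at a prime when we mark it.

For the rest of this section, let $h:\Omega\to G/M_i$ be unramified outside $S\supset S_0$. Put $N:=M_{i-1}/M_i$. Let $E$ be obtained by adjoining $\zeta$ to the field cut out by $h$ modulo $M_{i-1}$. This is a CM field, since $G$ has odd order. Put $E_S:=\prod_{v\in S}E\otimes\Q_v$.

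We twist the torus $U_N$ by $h$. For $n\in N$, the cocharacter $x\mapsto\mu_n(x^{1/m})$ of $U_N/N$ is defined over $E$. Taking its norm gives a homomorphism
\[
\Theta_n:\mathrm{Res}_{E/\Q}\mathbb{G}_m\longrightarrow U_N/N.
\]
Complex conjugation inverts $\mu_n$, so $\Theta_n(\bar x)=\Theta_n(x)^{-1}$. If $\tau\in U_N(\Q^c)$ lifts a rational point of $U_N/N$, then
\[
h^\tau(\sigma):=\tau^{-1}h(\sigma)\sigma(\tau)
\]
is a homomorphism congruent to $h$ modulo $N$, and $V_{h^\tau}=V_h\tau$. We use the same notation locally.

\begin{prop}\label{twist}
For each $n\in N$, let $\beta_n\in E_S^\times$ be trivial at the non-principal primes. For $v\in S$, let $\tau_v$ lift $\prod_n\Theta_n(\beta_{n,v})^4$, and let $K'_v$ be an open subgroup of $U_N(\Q_v)$. Then there are $\tau$ as above and a set $S^+$ of at most $2m$ principal primes outside $S$ such that:
\begin{enumerate}[(a)]
\item for $v\in S$, we have $\tau\in K'_v\tau_vN$;
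\item for $Q\in S^+$, we have $h_Q=1$ and $\tau\in U_N(\Z_Q)\mu_n(\rho_Q)$, for some $n\in N$ and some $m$-th root $\rho_Q$ of a uniformizer;
\item for all other $v$, we have $\tau\in U_N(\Z_v^{nr})$.
\end{enumerate}
\end{prop}
\begin{proof}
We treat one $n$ at a time, adding the new primes to $S$ with trivial data. Write $\beta=\beta_n$. Let $\cU\subset E_S^\times$ be a small Galois stable open subgroup consisting of $m$-th powers of units. Write $[\ ,\ ]$ for the $m$-th power residue symbol of $E$.

By Dirichlet's theorem for ray classes, we may choose successively $\pi_1,\pi_2,\ldots\in E^\times\cap(\beta/\bar\beta)\cU$ with two properties. The divisor of $\pi_b$ outside $S$ is a prime $\mathfrak{Q}_b$ of degree one, above a new rational prime. Also,
\[
[\pi_b,\sigma\mathfrak{Q}_a]=[\pi_a,\sigma\mathfrak{Q}_a]^{-1}\qquad\text{for }a<b\text{ and }1\ne\sigma\in\Gal(E/\Q).
\]
After boundedly many steps, there are $a<b$ for which $\sigma\mapsto[\pi_a,\sigma\mathfrak{Q}_a]$ and $\sigma\mapsto[\pi_b,\sigma\mathfrak{Q}_b]$ are the same function $\epsilon(\sigma)$.

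Complex conjugation inverts all the $\sigma\pi_c$ in $E_S^\times$, up to $m$-th powers. The product over $S$ of the Hilbert symbols of two of them is therefore real, and so trivial. By reciprocity, $\epsilon(\sigma)=[\sigma\pi_a,\mathfrak{Q}_a]=\sigma\epsilon(\sigma^{-1})$, and
\[
[\pi_a,\sigma\mathfrak{Q}_b]=[\sigma\pi_b,\mathfrak{Q}_a]=\sigma[\pi_b,\sigma^{-1}\mathfrak{Q}_a]=\epsilon(\sigma)^{-1}.
\]
Hence $\alpha:=\pi_a\pi_b$ is the $m$-th power of a unit at $\sigma\mathfrak{Q}_a$ and at $\sigma\mathfrak{Q}_b$, for all $\sigma\ne1$.

By Artin reciprocity, the Frobenius of $\mathfrak{Q}_c$ in an abelian extension of $E$ unramified outside $S$ is the inverse of the symbol of $\pi_c\in E_S^\times$. It is trivial in $ER/E$, by the hypothesis on $\beta$. It is also trivial in the extension cut out by $h$, or by any twist of $h$ unramified outside $S$. Indeed, that extension has exponent dividing $m$, and complex conjugation acts trivially on its group. Since $\Theta_n((\beta/\bar\beta)^2)=\Theta_n(\beta)^4$, any lift $\tau$ of $\Theta_n(\alpha)$ has the required properties.
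\end{proof}

Suppose now that $h$ is marked, and let $q$ be a single prime with root $\rho$ and label $g$. Let $o$ be the order of $g$ modulo $M_{i-1}$. The completion of $E$ at the chosen place above $q$ has uniformizer $\varpi=\rho^{m/o}$. Since $o|n|$ divides $m$, the element $t_0:=\mu_n(\rho^{1/o})$ is defined over $\Q_q(\rho)$. Let $\sigma$ send $\rho$ to $\zeta\rho$, and let it act by the twisted action. Then $\tau_0:=\prod_{a=0}^{o-1}\sigma^a(t_0)$ lifts $\Theta_n(\varpi)$, and $\sigma(\tau_0)/\tau_0=\sigma^o(t_0)/t_0=n$. So the twist of $h_q$ by $\tau_0^4$ has type $(\rho,n^4g)$.

\begin{definition}
For $n\in N$, we define two \emph{moves} at $q$.
\begin{enumerate}[(1)]
\item Take $\beta_n=\varpi$ and $\tau_q=\tau_0^4$. The new label is any lift of $n^4gM_i$. Put $a_q:=\mu_g(\rho)^{-1}\mu_{n^4g}(\rho)\tau_q^{-1}$.
\item If $g=1$, take $\beta_n=q^m$ and $\tau_q=\mu_n(q)^4$. The label remains $1$. Put $a_q:=\tau_q^{-1}$.
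\end{enumerate}
In both cases $\beta_n$ is $1$ at the other places above $q$. The element $a_q$ is a $\Q_q$-point of the twisted unitary group, and its denominator is a power of $q$ with exponent bounded in terms of $G$.
\end{definition}

\begin{cor}\label{moves}
Choose a move at each of some single primes, and put $a_v:=1$ elsewhere. Then there is a marked homomorphism $h^\tau$ whose local generators satisfy
\[
(e_ir'_v)_v\in K^{(i)}(r_va_v)_v\,\tau.
\]
Its labels on $S$ are the prescribed ones up to conjugation by $M_{i-1}$, and it refines $h$ modulo $M_{i-1}$.
\end{cor}
\begin{proof}
Apply Proposition~\ref{twist} with small $K'_v$. For $v\in S$, write $\tau=k_v\tau_vn_v$. Then $h_v^\tau$ is the conjugate of $h_v^{\tau_v}$ by $n_v$, and $r_va_v\tau_vn_v=r_va_vk_v^{-1}\tau$ is a local generator. For $v\in S_0$, we take $\tau_v=1$ and use this generator $r_vn_v$ as the frame. We mark the primes of $S^+$ using (b). Outside $S$, the element $r_v\tau$ is a local generator by (b) and (c). Two local generators at $v\notin S_0$ differ, in the factor $e_i$, by an element of $K_v^{(i)}$.
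\end{proof}

\section{Lifting and Reduced Norms}\label{s:7}

We call a marked homomorphism of level $i\ge1$ \emph{flexible} if the following holds. For every coset in $M_{i-1}/M_i$ and every $\phi\in\Gal(R/\Q(\zeta))$, some paired prime has its label in that coset and has Frobenius $\phi$. The trivial homomorphism of level $0$, with $S=S_0$, also counts as flexible.

\begin{prop}\label{lift}
A surjective flexible marked homomorphism of level $i-1$ has a flexible refinement of level $i$. The labels of its single primes need only be changed by conjugation by $M_{i-1}$.
\end{prop}
\begin{proof}
Let $F$ be the field cut out by the given homomorphism, and let $E=F(\zeta)$ and $N=M_{i-1}/M_i$. Let $N^\vee:=\mathrm{Hom}(N,\langle\zeta\rangle)$. We have $F\cap R=\Q$, by ramification. So for each $b\in M_{i-1}$ and each $\phi$, we may add to $S$ a pair of primes split in $E$, with label $b$, Frobenius elements $\phi^{\pm1}$, and any roots $\rho_q$.

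Complex conjugation is central in $\Gal(E/\Q)$ and acts on $N^\vee$ by $-1$. Hence $H^1(\Gal(E/\Q),N^\vee)=0$. By Poitou--Tate duality \cite[Chapter VIII]{NSW}, $H^2(\Omega,N)$ injects into the product of the local groups. Our homomorphism lifts locally to $G/M_i$: trivially on $S_0$, by the labels on $S\setminus S_0$, and without ramification elsewhere. So it has a global lift. Let $c_v\in H^1(\Omega_v,N)$ be the difference between the desired local lift and the global one.

Consider the finite group of classes in $H^1(\Omega,N^\vee)$ unramified outside $S$. Choose a finite set $\Sigma$ of primes outside $S$, split in $ER$, such that any of these classes which vanishes on $\Sigma$ lies in $B:=H^1(\Gal(ER/\Q),N^\vee)$. By the Poitou--Tate sequence, there is a global lift with the desired behaviour outside $\Sigma$, up to local conjugation by $N$, provided that
\begin{equation}\label{pt}
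\sum_v\langle c_v,\beta_v\rangle=0\qquad\text{for all }\beta\in B.
\end{equation}
For $i=1$, we start from the trivial lift, and the terms from each pair cancel.

Let $i\ge2$. By inflation-restriction and the action of complex conjugation, $B$ is inflated from $H^1(\Gal(R/\Q),(N^\vee)^G)$. For the same reason, it embeds in $\mathrm{Hom}(\Gal(R/\Q(\zeta)),(N^\vee)^G)$. Take an old paired prime with label $b\in M_{i-2}$ and Frobenius $\phi$. Replacing $b$ by $aba^{-1}$ with $a\in M_{i-2}$ changes nothing modulo $M_{i-1}$. It changes the sum in (\ref{pt}) by $\pm\beta(\phi)([a,b])$. The commutator induces a bimultiplicative map from $M_{i-2}/M_{i-1}$ to the coinvariants $N_G$, and its values generate $N_G$ because $M_{i-1}=[M_{i-2},M_{i-2}]$. So the changes available at one prime form a group of characters of $B$, and by flexibility these groups together generate all characters. We may thus arrange (\ref{pt}).

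At a prime $Q\in\Sigma$, the resulting lift is a homomorphism $\Omega_Q\to N$. By Kummer theory, it is made trivial by a local twist of the form $\prod_n\Theta_n(\beta_n)^4$. We apply Proposition~\ref{twist} with these data on $\Sigma$ and trivial data on $S$. Finally, we mark $\Sigma$ with label $1$, and $S^+$ as before.
\end{proof}

\begin{prop}\label{det}
The frames of a marked homomorphism of level $1$ may be chosen so that the following holds. Every refinement $h$, of any level $i\ge1$, has a global generator $r$ with
\[
\nr(e_ir_vr^{-1})_v\in\nr K^{(i)}.
\]
In particular, $(C_1)$ holds.
\end{prop}
\begin{proof}
Let $D$ be the torus $\nr(e_iU_G)$. For each single prime or pair, the product of the chosen primes of $\Q(\zeta)$ above it has a generator $\pi$ congruent to $1$ modulo the modulus of $R$. Let $g$ be its label; note that $\nr\circ\mu_g$ depends only on the conjugacy class of $g$. Fix roots $(\sigma\pi)^{1/m}$, and define
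\[
d:=\prod_{(\pi,g)}\ \prod_{\sigma\in\Gal(\Q(\zeta)/\Q)}\nr\big(e_i\,{}^\sigma\!\mu_g((\sigma\pi)^{1/m})\big)\in D(\Q^c).
\]
Then $\sigma\mapsto\sigma(d)/d$ is a homomorphism $\Omega\to\nr(e_iG)$.

At $v\in S_0$, each $\pi$ has a local $m$-th root close to $1$. We choose the modulus of $R$ so large that, for all $g$ and $i$, the inner product formed with these local roots lies in the open group $\nr K_v^{(i)}$. The fixed roots differ from the local ones by powers of $\zeta$. Hence $d\in\nr(e_ic_v)\nr K_v^{(i)}$, where $c_v\in G$ is a product of powers of the labels. The class of $c_v$ modulo $M_1$ does not depend on the refinement, and we take it as the frame at level $1$.

At $v\notin S_0$, the element $\nr(e_ir_v)/d$ is a unit defined over $\Q_v^{nr}$. So $\sigma(d)/d$ and $\nr(e_ih(\sigma))$ agree on all inertia groups, and they are equal by Minkowski's theorem. It follows that there is a global generator with $\nr(e_ir)=d$. It also follows that $\nr(e_ir_v)/d\in D(\Z_v)=\nr K_v^{(i)}$ for $v\notin S_0$. This proves the first claim. The second holds because $e_1\Q G$ is commutative and $e_1z=e_1$.
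\end{proof}

\section{Construction of Dense Ramification}\label{s:8}

Let $h$ be a marked homomorphism of level $j\ge1$ with marked set $S$, and let $N$ and $E$ be as in Section~\ref{s:6}. Let $\cU\subset E_S^\times$ be a small Galois stable compact open subgroup. We call $q\notin S$ \emph{admissible} if it splits in $E$ into primes with generators in $\cU$. Admissible primes have positive density. For small $\cU$, they are principal and have $h_q=1$.

\begin{lem}\label{torus}
Let $D$ be a torus split by $E$, and let $K_D\subset D(\A)$ be an open subgroup containing $\prod_{v\notin S}D(\Z_v)$. If $\cU$ is small enough, then $D(\Q_q)\subset K_DD(\Q)$ for all admissible $q$.
\end{lem}
\begin{proof}
Let $\varpi\in\cU$ generate the chosen prime above $q$, and let $\lambda$ run through a basis of the cocharacters. The norm of $\lambda(\varpi)$ from $E$ to $\Q$ is close to $1$ on $S$, equals $\lambda(q)$ times a unit at $q$, and is a unit elsewhere.
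\end{proof}

\begin{prop}\label{dense}
Let $Y$ be large and $k:=\lceil Y^{1/2}\rceil$. Then $h$ has a marked twist, with additional single primes $P\sqcup P'\sqcup S^+$, such that:
\begin{enumerate}[(a)]
\item $P\cup P'$ consists of admissible primes in $[Y,2Y]$;
\item the labels on $P$ lie in $M_{j-1}\setminus M_j$, with exactly $k$ in each coset of $M_j$;
\item $P'$ consists of $\lceil k\log\log Y\rceil$ primes with label $1$;
\item the labels on $S^+$ lie in $M_{j-1}$, and $\sum_{Q\in S^+}\log Q=o(k\log Y)$.
\end{enumerate}
The labels on $S$ change only by conjugation by $M_{j-1}$. If $\cU$ is small enough, then $(C_j)$ is preserved.
\end{prop}
\begin{proof}
We run the proof of Proposition~\ref{twist} with moves of the first kind on $P$, and with trivial data on $S\cup P'$. The open subgroup used there is taken to be $\cU$ on $S$, and the full group of $m$-th powers of units at the other primes. This gives $K'_q=U_N(\Z_q)$ at those primes, which suffices for Corollary~\ref{moves}. The moves lie in $U_N(\Q_q)$, so $(C_j)$ is preserved by Lemma~\ref{torus}. It remains to achieve (d).

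Let $k'$ be the required size of $P\cup P'$. Put $\eta:=(\log Y)^{-1/2}$ and $X:=\exp(k'(\log Y)^{2/3})$. We consider primitive ray class characters of $E$ which are trivial on $\cU$ and tame outside $S$. The \emph{support} of such a character is the set of rational primes outside $S$ above which it ramifies. We call it \emph{exceptional} if its $L$-function has a zero with real part at least $1-\eta$ and imaginary part in $[-Y,Y]$. By the zero density theorem of Weiss \cite[Theorem 4.3]{W}, for $B\ge Y$ there are $O(B^{C\eta})$ exceptional characters whose conductor has norm at most $B$, where $C$ depends only on $E$.

Choose $P\cup P'$ at random among the admissible primes in $[Y,2Y]$. The number of $u$-element sets of such primes which are the support of an exceptional character is $Y^{o(u)}$. Each is contained in $P\cup P'$ with probability at most $Y^{-u/3}$. Summing over $u\geq1$, we may assume that no exceptional character has non-empty support in $P\cup P'$.

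We need boundedly many primes $\mathfrak{Q}_b$. We choose each of norm at most $X^2$, and so that the last property persists when the rational prime below it is added to the set. At each step, $\mathfrak{Q}_b$ must lie in a given class of a ray class group $\mathcal{C}$ of order $e^{O(k')}$. The characters $\xi$ of $\mathcal{C}$ are supported on the primes already chosen, and their conductors have norm $e^{O(k'\log Y)}$. If $\xi$ has non-empty support, then the explicit formula gives
\[
\sum_{\mathfrak{a}}\Lambda(\mathfrak{a})\xi(\mathfrak{a})e^{-N\mathfrak{a}/X}=O(X^{1-\eta}Y^{O(1)})=o(X/|\mathcal{C}|).
\]
The characters with empty support form a fixed finite group, to which the prime ideal theorem applies. So each class has weight $(1+o(1))X/|\mathcal{C}|$, and contains at least $X^{1-o(1)}$ primes of degree one and norm at most $X^2$. Only $X^{o(1)}$ primes lie in the support of an exceptional character whose conductor has norm $e^{O(k'\log Y)}$, and we avoid them. Since $\log X=o(k\log Y)$, this proves (d).
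\end{proof}

\section{Heights of Tensors}\label{s:9}

Let $h_{j-1}$ be a marked homomorphism of level $j-1$, with marked set $S_{j-1}$. Let $h_j$ be obtained by applying Proposition~\ref{dense} to a fixed refinement of level $j$. In this section, $h$ is any refinement of $h_j$, of level $i>j$, with label $1$ on $P'$. All estimates are for $Y\to\infty$ and are uniform in $h$.

For $a<i$, let $\cB_a$ be the twist of $e_i\Q M_a$ by $h$. Let $U_a\supset H_a\supset SU_a$ be the corresponding forms of the groups in Proposition~\ref{lie}. Put
\[
\cO_a:=\{y\in\cB_a\mid r_v\cdot y\in e_i\Z_vG\text{ for all }v\},\qquad K_a:=U_a(\A)\cap(1+f\widehat\cO_a).
\]
Thus $K_a=K_0\cap U_a(\A)$, and $(r_v)_v$ conjugates $K_0$ onto $K^{(i)}$.

We shall apply Theorem~\ref{equi} to $\cO_{j-1}$. All labels outside $S_{j-1}$ lie in $M_{j-1}$. So this order is separable at the primes outside $S_{j-1}$, and its discriminant is bounded in terms of $S_{j-1}$. A reduced basis for its positive trace form then has bounded structure constants. Hence there are only finitely many possibilities for $\cO_{j-1}$ with its involution, and Theorem~\ref{equi} is uniform in $h$.

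The torus $U_{j-1}/SU_{j-1}$ depends only on $h_{j-1}$ and $i$, and it is split by $E$. The group $\nr K_{j-1}$ is maximal outside $S_{j-1}$. On $S_{j-1}$, it contains the reduced norms of a fixed open subgroup of the centre. By Lemma~\ref{torus}, we may and do choose $\cU$ so that, for every $h$,
\begin{equation}\label{special}
U_{j-1}(\Q_q)\subset K_{j-1}SU_{j-1}(\A)U_{j-1}(\Q)\qquad\text{for }q\in P\cup P'.
\end{equation}

By a \emph{tensor}, we mean a non-zero $w\in\cB_{j-1}^{\otimes t}$, with $t$ bounded in terms of $G$. Its coordinates in the basis $G^t$ are real algebraic numbers, which $\Omega$ permutes. Let $\|w\|$ be their Euclidean norm and $|w|_v$ their maximum norm. For a family $x=(x_v)$ of unitary elements over $\Q_v^c$, almost all integral, put
\[
\hgt_x(w):=\log\|w\|+\sum_v\log|x_v\cdot w|_v.
\]
We have $\hgt_x(w)\ge0$, because $\langle w,w\rangle=\|w\|^2$ is rational and $|\langle w,w\rangle|_v\le|x_v\cdot w|_v^2$. We write $\hgt(w)$ when $x=1$, and $\hgt_r(w)$ when $x=(r_v)$. The height $\hgt_\omega$ of Section~\ref{s:5} equals $\hgt_{rx_\omega}+O(1)$.

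Let $\mathcal{L}:=\prod_{q\in P}g_qM_j$, with the uniform measure. For $\bg\in\mathcal{L}$, put
\[
\hgt_\bg(w):=\hgt(w)+\sum_{q\in P}b_q(w,\bg_q),\qquad b_q(w,g):=\log\frac{|\mu_g(\rho_q)\cdot w|_q}{|w|_q}.
\]
Note that $b_q=O(\log Y)$. The $H_j$-invariant tensors, and their heights $\hgt_\bg$, depend only on $h_j$ and $i$. These heights do not change when the $\bg_q$ are conjugated by $M_j$. Labels in $M_j$ have no effect on such tensors. So, if $\bg$ is the family of labels of $h$, then Proposition~\ref{dense} (d) gives
\begin{equation}\label{compare}
\hgt_r(w)=\hgt_\bg(w)+o(k\log Y)\qquad\text{for $H_j$-invariant }w.
\end{equation}

\begin{lem}\label{drift}
There is $c>0$, depending only on $G$, such that $\E_\bg\hgt_\bg(w)\ge ck\log Y$ for every tensor $w$ fixed by $H_j$ but not by $SU_{j-1}$.
\end{lem}
\begin{proof}
First we show that, for each $q\in P$,
\begin{equation}\label{balance}
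\sum_{g\in g_qM_j}b_q(w,g)\ge0.
\end{equation}
Let $J:=\langle g_q,M_j\rangle$. Scale $w$ over $\Q_q^c$ to have norm one, and let $\bar w$ be its reduction. Inertia acts trivially on the residue field, so $\bar w$ is an eigenvector of $g_q$, and hence of $J$. Let $\bar w_\lambda\neq0$ be a weight component for the centre of $U_J$. It is also an eigenvector of $J$. By Kempf \cite{K}, the stabilizer of an unstable line lies in a proper parabolic subgroup. But $J$ is irreducible in each factor of $U_J$, so $\bar w_\lambda$ is semistable for $SU_J$.

For $g\in J$, let $\mu_g^0$ be the central part of $\mu_g$, a rational cocharacter of the centre of $U_J$. By semistability, $\bar w$ has a non-zero component of $\mu_g$-weight at most $\langle\lambda,\mu_g^0\rangle$. Thus $b_q(w,g)\ge-\langle\lambda,\mu_g^0\rangle(\log q)/m$. The coset $g_qM_j$ is stable under conjugation by $M_{j-1}$. So the sum of the $\mu_g^0$ over this coset is central in $U_{M_{j-1}}$, and acts trivially on tensors. Its pairing with $\lambda$ is therefore zero, which proves (\ref{balance}).

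By (\ref{balance}), we may assume that $\hgt(w)\le c_1k\log Y$ for a small constant $c_1$. Let $w'$ be a non-zero weight component of $w$ for some $\mu_g$. Its coordinates are linear forms in those of $w$, with coefficients in a fixed finite subset of $\Z[\zeta,1/m]$, and they lie in a field of degree at most $m^2$. By the product formula, $|w'|_q=|w|_q$ for all but $O((\hgt(w)+1)/\log Y)$ primes of $P$. For small $c_1$, all these equalities hold simultaneously outside a set of $k/2$ primes.

By Proposition~\ref{lie}, there is $g_0\in M_{j-1}\setminus M_j$ such that $\mu_{g_0}$ does not fix $w$. Since $w$ is real, its weights for each $\mu_g$ are symmetric about $0$. So, for at least $k/2$ primes with label in $g_0M_j$, we have $b_q(w,g)\ge0$ for all $g$, and $b_q(w,g_0)\ge(\log q)/m$. Together with (\ref{balance}) at the other primes, this proves the lemma.
\end{proof}

\begin{definition}
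We call $\bg\in\mathcal{L}$ \emph{$\eta$-generic} if the following holds for every level $i\ge j+2$. Each $H_j$-invariant tensor $w$ of degree at most $m$ with $\hgt_\bg(w)\le\eta k\log Y$ is fixed by $SU_{j-1}$.
\end{definition}

\begin{lem}\label{generic}
For each $\epsilon>0$ there is $\eta>0$ such that, for large $Y$, a proportion at least $1-\epsilon$ of $\mathcal{L}$ is $\eta$-generic.
\end{lem}
\begin{proof}
It suffices to treat one level $i$ and one degree. Let $d$ be the dimension of the space of tensors. Let $W(\bg,\eta)$ be the span of the $H_j$-invariant tensors with $\hgt_\bg\le\eta k\log Y$. The exterior product of a basis chosen among them is an $H_j$-invariant tensor $u$ with $\hgt_\bg(u)=O(\eta k\log Y)$.

Take a large integer $n$ and small constants $\eta_0<\cdots<\eta_n$ with $\eta_{a+1}=\eta_a^{1/3}$. The spaces $W(\bg,\eta_a)$ increase with $a$. So, for some $a$, we have $W(\bg,\eta_a)=W(\bg,\eta_{a+1})$ with probability at least $1-d/n$. Put $\eta:=\eta_a$. Obtain $\bg'$ from $\bg$ by resampling each coordinate with probability $\sqrt\eta$. With probability $1-o(1)$, all heights change by $O(\sqrt\eta\,k\log Y)$. Then $W(\bg,\eta)\subset W(\bg',\eta_{a+1})$, and the same holds with $\bg$ and $\bg'$ exchanged. Hence, with probability at least $1-2d/n-o(1)$, we have $W(\bg,\eta)=W(\bg',\eta)$, and so $\hgt_{\bg'}(u)=O(\eta k\log Y)$.

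Suppose that $\bg$ is such that $u$ is not fixed by $SU_{j-1}$. Given $\bg$, the variable $\hgt_{\bg'}(u)$ has mean at least $c\sqrt\eta\,k\log Y$, by Lemma~\ref{drift}, and variance $O(k\log^2Y)$. Since $\eta$ is small, the bound above then holds with probability $o(1)$. We conclude that $W(\bg,\eta)$ is stable under $SU_{j-1}$ with probability at least $1-2d/n-o(1)$.

In that case, the kernel of the action is a normal subgroup containing $SU_j$. Since $i\ge j+2$, we have $M_{i-1}\subset[M_j,M_j]$, so $\cB_j$ has no commutative factor. Thus $SU_j$ has non-trivial image in every simple factor of $SU_{j-1}$, and the action is trivial.
\end{proof}

\begin{lem}\label{exact}
Let $H$ be $H_j$ or $SU_j$. Fix a finite set of cocharacters over $\Q(\zeta)$ which generate the untwisted form of $H$, closed under inversion and containing $1$. At $q\in P'$, take the family of their values at $q$. If a tensor $w$ is not fixed by $H$ and $\hgt_r(w)=O(k\log Y)$, then $w$ is sensitive at all but $O(k)$ primes of $P'$.
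\end{lem}
\begin{proof}
Let $w_1\neq0$ be the orthogonal projection of $w$ to the complement of the $H$-invariants. The projector is rational, has bounded denominator, and commutes with $G$ and with $H_j$. So $|r_v\cdot w_1|_v\le|r_v\cdot w|_v$, except at a fixed finite set of primes and at the primes with label outside $M_j$. At each exception, we lose a factor of at most $v^{O(1)}$. By Proposition~\ref{dense},
\[
0\le\hgt_r(w_1)\le\hgt_r(w)+O(k\log Y)-\#\{q\in P':|w_1|_q<|w|_q\}\log Y.
\]
So $|w_1|_q=|w|_q$ for all but $O(k)$ primes of $P'$. For large $q$, our cocharacters have no common non-zero fixed vector in the reduction of the complement. Hence one of them, say $\nu$, satisfies $|\nu(q)\cdot w|_q\ge|\nu(q)\cdot w_1|_q>|w|_q$.
\end{proof}

\begin{prop}\label{last}
Let $i=j+1$. Choose independent uniformly random moves $a_q$, of the first kind on $P$ and of the second kind on $P'$. There is $c_0>0$, depending only on $G$, $f$, and $S_{j-1}$, such that for large $Y$,
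\[
\Pr\Big(\prod_qe_ia_q\in K_{j-1}\,y\,U_{j-1}(\Q)\Big)\ge c_0\qquad\text{for all }y\in SU_{j-1}(\A).
\]
\end{prop}
\begin{proof}
By Theorem~\ref{equi} and (\ref{special}), it suffices to verify (H) for the set $P\cup P'$. Suppose that $w$ violates it. Then $\hgt_\omega(w)$ varies with $\omega$ by $O(|P\cup P'|)$, so it is $o(k\log Y)$ for every $\omega$. The trivial moves give $\hgt_r(w)=o(k\log Y)$. Since $|P'|/k\to\infty$, Lemma~\ref{exact} shows that $H_j$ fixes $w$.

The elements $\tau_q$ lie in $H_j$. So, as in (\ref{compare}), we have $\hgt_\omega(w)=\hgt_\bg(w)+o(k\log Y)$, where $\bg$ is the family of labels after the moves. Every $\bg\in\mathcal{L}$ arises in this way. This contradicts Lemma~\ref{drift}.
\end{proof}

\begin{prop}\label{chain}
Fix $\eta>0$. Let $i\ge j+2$, and suppose that the labels of $h$ on $P$ are $\eta$-generic. Then, for large $Y$,
\[
SU_{j-1}(\A)\subset K_{j-1}\,SU_j(\A)\,U_{j-1}(\Q).
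\]
\end{prop}
\begin{proof}
We apply Theorem~\ref{equi} to $P'$, with the families of Lemma~\ref{exact} for $H=SU_j$. Suppose that $w$ violates (H). As before, $\hgt_r(w)=o(k\log Y)$ and $SU_j$ fixes $w$. Let $\mathfrak{s}$ be the Lie algebra of the stabilizer of $w$ in $SU_{j-1}$, and let $u$ be the exterior product of a basis of $\mathfrak{s}$. By Cramer's rule, $\hgt_r(u)=o(k\log Y)$.

The space $\mathfrak{s}$ is stable under $SU_j$, and we claim that it is stable under $U_j$. Over $\mathbb{C}$, the Lie algebra of $U_{j-1}$ is a sum of $U_j$-modules $W_\chi\otimes W_{\chi'}^*$, where $\chi$ and $\chi'$ are $M_{j-1}$-conjugate irreducible characters of $M_j$. They have degree at least $3$, since $\cB_j$ has no commutative factor. Also $\chi'\ne\bar\chi$, since $G$ has odd order. If $\chi=\chi'$, the constituents are adjoint or trivial, and the centre of $U_j$ acts trivially. Otherwise, the module is irreducible under $SU_j$, and its isomorphism class determines the set $\{\chi,\bar\chi'\}$. So the centre acts by a scalar on each $SU_j$-isotypic component, which proves the claim.

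As $U_j(\mathbb{R})$ is compact and connected, it fixes $u$. By (\ref{compare}) and genericity, $SU_{j-1}$ fixes $u$. So $\mathfrak{s}$ is an ideal containing the Lie algebra of $SU_j$. As at the end of the proof of Lemma~\ref{generic}, it is the whole Lie algebra. Then $SU_{j-1}$ fixes $w$, which is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:10}

\begin{proof}[Proof of Theorem~\ref{main} (b)]
Let the given class be that of $\Z G\cdot z$. Starting from level $0$, we construct surjective flexible marked homomorphisms $h_1,\dots,h_l$. Each $h_i$ refines $h_{i-1}$, satisfies $(C_i)$, and comes with sets $P_i$ and $P'_i$ and a constant $\eta_i$. From level $i+1$ on, the labels on $P_i$ will be $\eta_i$-generic. Each level takes three steps.

\emph{Step 1.} Apply Proposition~\ref{lift} to $h_{i-1}$, and let $h$ be the result.

\emph{Step 2.} This step is omitted for $i=1$. For $i\geq2$, Proposition~\ref{det} gives a global generator $r$ and an element $k\in K^{(i)}$ such that
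\[
y:=(r_v^{-1}k_vz_vr)_v\in SU_0(\A).
\]
Applying Proposition~\ref{chain} for $j=1,\dots,i-2$ in turn, we find $y'\in SU_{i-2}(\A)$ with $y'\in K_0yU_0(\Q)$.

Now apply Proposition~\ref{last} with $j=i-1$. With probability at least $c_0$, random moves on $P_{i-1}\cup P'_{i-1}$ have their product in $K_{i-2}y'U_{i-2}(\Q)\subset K_0yU_0(\Q)$. Lift the new labels on $P_{i-1}$ from $G/M_i$ to $G$ uniformly at random. They are then uniform in $\mathcal{L}$, and so they are $\eta_{i-1}$-generic with probability at least $1-c_0/2$, by the choice made in Step 3 below. We fix an outcome with both properties. For it, $(e_ir_va_v)_v\in K^{(i)}zrU_0(\Q)$. By Corollary~\ref{moves}, we may replace $h$ by a twist which satisfies $(C_i)$ and has $\eta_{i-1}$-generic labels on $P_{i-1}$.

\emph{Step 3.} Let $c_0$ be the constant of Proposition~\ref{last} for $j=i$. Let $\eta_i$ be given by Lemma~\ref{generic} with $\epsilon=c_0/2$. Choose $\cU$ as required in Sections~\ref{s:8} and~\ref{s:9}. Then choose $Y$ so large that Lemma~\ref{generic} and Propositions~\ref{last} and~\ref{chain} hold for $j=i$ and all later refinements; this is possible because they are uniform in the refinement. For $i=l$, only the requirements of Section~\ref{s:8} apply. Proposition~\ref{dense} now gives $h_i$, $P_i$, and $P'_i$. The image of $h_i$ contains $M_{i-1}/M_i$, so $h_i$ is surjective. For $i\geq2$, condition $(C_i)$ is preserved. For $i=1$, we now choose the frames by Proposition~\ref{det}, which gives $(C_1)$.

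After Step 2 of level $j+1$, the labels on $P_j$ change only by conjugation by $M_j$, so they remain generic. The labels on $P'_j$ are always $1$. Steps 2 and 3 also preserve flexibility. This completes the induction.

The homomorphism $h_l:\Omega\to G$ is surjective, tame, and trivial at the primes of $T$. For $1\le i\le l$, we have $(e_ir_v)_v=k^{(i)}zr^{(i)}$, with $k^{(i)}\in K^{(i)}$ and $r^{(i)}$ a global generator. Put
\[
k:=e_0+\sum_{i=1}^lk^{(i)},\qquad r:=e_0+\sum_{i=1}^le_ir^{(i)}.
\]
Then $r$ is a global generator. Also $k$ is a unitary element of $\widehat\Z G$, because $fe_i\in\Z G$. Since $r_v=k_vz_vr$ for all $v$, we obtain
\[
A_{h_l}=(\Z G\cdot z)\,r.
\]
Right multiplication by $r$ is a $G$-isometry, so $h_l$ realizes the given class.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} (a)]
This follows from (b) and Proposition~\ref{easy}.
\end{proof}

\end{document}
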